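\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\Lam}{\Lambda_{\gamma,\nu}}
\newcommand{\LG}{\mathcal{LG}_\bullet}
\newcommand{\KG}{\mathcal{KG}_\bullet}
\newcommand{\RG}{\mathcal{G}_\bullet}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}_{g,n}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}

\begin{document}
\title{Stable ribbon graphs and Lie algebra homology without invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamilton identified the complex of stable ribbon graphs, as a differential graded Hopf algebra, with the relative Chevalley-Eilenberg complex of a two-parameter family of differential graded Lie algebras. His argument rests on the invariant theory of the periplectic Lie superalgebra. In this paper we give a short, self-contained proof which uses no invariant theory. Its place is taken by a single relation, obtained by acting with a quadratic Hamiltonian that involves an unused variable.
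\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\M$ be the moduli space of curves of genus $g$ with $n\geq 1$ marked points, where $2g+n>2$. Its product with an open simplex is a union of orbi-cells labelled by ribbon graphs, by results of Harer, Mumford, Penner and Thurston \cite{harer}, \cite{penner}. Kontsevich \cite{kontairy} and Looijenga \cite{looi} extended this decomposition to certain compactifications, whose cells are labelled by \emph{stable} ribbon graphs.

In \cite{kontsymp}, Kontsevich showed that ribbon graphs also compute the homology of a Lie algebra of cyclic words. Hamilton \cite{ham} found the corresponding result for the compactifications. He deformed the odd version of Kontsevich's Lie algebra to a differential graded Lie algebra $\Lam$, which contains the infinite periplectic Lie algebra $\pe$. His main theorem \cite[Theorem 5.6]{ham} states that a sum over pairings defines an isomorphism of differential graded Hopf algebras
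\[ I:C_\bullet(\Lam;\pe)\longrightarrow\LG \]
from the relative Chevalley-Eilenberg complex to the stable ribbon graph complex, and likewise for two quotients of each side.

The substantial ingredient in theorems of this type has been invariant theory. Kontsevich's argument, and its extension to cyclic operads by Conant and Vogtmann \cite{cv}, use the invariants of the symplectic Lie algebra. Hamilton and Lazarev \cite{hl} work with the orthosymplectic Lie algebra, and Powell's recent treatment \cite{powell} uses Brauer-Schur-Weyl duality. The bijectivity of $I$ is deduced in \cite{ham} from Sergeev's description of the periplectic invariants \cite{sergeev}. Deligne, Lehrer and Zhang \cite{dlz} later obtained the first fundamental theorem for the periplectic supergroup in another way, reducing it by algebraic supergeometry to the theorem for the general linear supergroup.

Our purpose is to prove Hamilton's theorem in full, directly from the definitions. The theorem concerns \emph{coinvariants} in \emph{infinitely many} pairs of variables $x_i,\xi_i$, so any given monomial leaves some pair $x_f,\xi_f$ unused. Replace one occurrence of a letter $a$ in the monomial by $x_f$, and act with the quadratic Hamiltonian $\xi_fa$. One term of the result is the original monomial. In each of the others, $a$ and a letter dual to it have been replaced by $x_f$ and $\xi_f$, which we may regard as the two ends of an edge. This relation (Lemma \ref{lem_split}) reduces every monomial to a sum of graphs, and it also shows that the labels and directions of the edges do not matter. That is all the bijectivity of $I$ requires.

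The compatibility of $I$ with the differentials is left in \cite{ham} as a calculation, and its compatibility with the Hopf structures is referred to \cite{hl}. We order the edges of a graph by the odd letters which they carry. The formula for $I$ then contains no signs, and each compatibility is a rearrangement of a sum.

Several of the ideas below are not ours. The map $I$ and the candidate for its inverse are taken from \cite{ham}. They go back to \cite{kontsymp}, \cite{cv} and \cite{hl}, as does the comparison of differentials one pairing at a time. The cobracket on cyclic words appears in the work of Schedler \cite{sched}, and the contraction rules for stable ribbon graphs are treated operadically by Barannikov \cite{baran} and by Chuang and Lazarev \cite{cl}. Lemma \ref{lem_split} has the shape of Wick's recursion for Gaussian moments. A related device, rotating an index into an unused one, gives the `fan relations' between Haar integrals of Aubert and Lam \cite{al} and Braun \cite{braun}. Our contribution is the observation that one relation of this kind can replace invariant theory altogether.

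\subsection{Layout of the paper}

Section \ref{sec_dgla} recalls the Lie algebras. Section \ref{sec_graphs} recalls the graph complexes and puts both sides into a common notation. The theorem is stated and proved in Section \ref{sec_main}. No outside result enters its proof; the cell decompositions are quoted only for Corollary \ref{cor_moduli}. All vector spaces are $\mathbb{Z}/2$-graded and defined over $\Q$, and $S(-)$ is the graded symmetric algebra. References to \cite{ham} follow the arXiv version.

\section{Cyclic words and differential graded Lie algebras} \label{sec_dgla}

In this section we set out the algebraic definitions of \cite{ham}, passing at once to the limit of infinitely many variables.

\subsection{The two-parameter family}

Let $W$ have as a basis the even \emph{letters} $x_1,x_2,\ldots$ and the odd letters $\xi_1,\xi_2,\ldots$. We say that $x_i$ and $\xi_i$ have \emph{index} $i$ and are \emph{dual} to each other. For letters $a$ and $b$, put $\langle a,b\rangle=1$ if they are dual and $\langle a,b\rangle=0$ otherwise. The space
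\[ \mathfrak{h}:=\bigoplus_{l\geq 0}(W^{\otimes l})_{\mathbb{Z}/l\mathbb{Z}} \]
is spanned by the cyclic words $(a_1\cdots a_l)$. The empty word is denoted by $\nu$.

In this section $\pm$ is always the Koszul sign, that is, the sign of the permutation which the odd letters undergo between the two sides of a formula. The bracket and the cobracket of cyclic words are
\begin{equation} \label{eqn_words}
\{u,v\}:=\sum\pm\langle a,b\rangle\,(AB)\in\mathfrak{h}, \qquad \Delta(u):=\sum\pm\langle a,b\rangle\,(A)(B)\in S^2(\mathfrak{h}).
\end{equation}
The first sum is over the choices of a position in $u$ and a position in $v$, the words being rotated to read $(aA)$ and $(bB)$. The second is over the unordered pairs of positions in $u$, the word being rotated to read $(aAbB)$. The strings $A$ and $B$ may be empty.

Let $\gamma$ be an even variable. Define $\Q[\gamma]$-linear operations on $\Q[\gamma]\otimes S(\mathfrak{h})$ by
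\begin{equation} \label{eqn_dgla}
\begin{split}
\{u_1\cdots u_r,v_1\cdots v_s\} & :=\sum_{i,j}\pm\{u_i,v_j\}\,u_1\cdots\hat{u}_i\cdots u_r\,v_1\cdots\hat{v}_j\cdots v_s, \\
d(u_1\cdots u_r) & :=\gamma\sum_{i<j}\pm\{u_i,u_j\}\,u_1\cdots\hat{u}_i\cdots\hat{u}_j\cdots u_r+\sum_i\pm\Delta(u_i)\,u_1\cdots\hat{u}_i\cdots u_r.
\end{split}
\end{equation}

\begin{defi}
Let $\Lam$ be the subspace of $(\Q[\gamma]\otimes S(\mathfrak{h}))/\Q[\gamma,\nu]$ spanned by all the products
\begin{equation} \label{eqn_vertex}
\gamma^g\nu^n u_1\cdots u_r \qquad (g,n\geq 0;\ r\geq 1;\ u_i\text{ nonempty cyclic words})
\end{equation}
other than the one-letter words $(a)$ themselves. Let $\Lambda_\gamma$ be its quotient by the products with $n>0$, and let $\mathfrak{g}$ be the further quotient by those with $g>0$ or $r>1$. All three carry the operations \eqref{eqn_dgla}. In each of them the two-letter words $(ab)$ span the periplectic Lie algebra $\pe$.
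\end{defi}

These are differential graded Lie algebras with an odd bracket; a proof is included in Remark \ref{rem_square}.

\subsection{The relative Chevalley-Eilenberg complex}

Let $\mathfrak{l}$ be any of the three. The Chevalley-Eilenberg differential on $S(\mathfrak{l})$ and the action of $q\in\pe$ are given by
\begin{equation} \label{eqn_ce}
\begin{split}
\delta(y_1\cdots y_s) & :=\sum_{i<j}\pm\{y_i,y_j\}\cdot y_1\cdots\hat{y}_i\cdots\hat{y}_j\cdots y_s+\sum_i\pm d(y_i)\cdot y_1\cdots\hat{y}_i\cdots y_s, \\
\{q,y_1\cdots y_s\} & :=\sum_i\pm\{q,y_i\}\cdot y_1\cdots\hat{y}_i\cdots y_s.
\end{split}
\end{equation}

\begin{defi}
The relative complex is the space of coinvariants $C_\bullet(\mathfrak{l};\pe):=S(\mathfrak{l}/\pe)_{\pe}$ with the differential induced by $\delta$. A chain with $2k$ letters has degree $k$. The coproduct $\Psi$ is induced by the usual one on $S(\mathfrak{l}/\pe)$, for which $\mathfrak{l}/\pe$ is primitive. The product comes from the direct sum of symplectic spaces: one renames the indices in two chains so that they have none in common, and then multiplies in $S(\mathfrak{l}/\pe)$.
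\end{defi}

That these operations are well defined on coinvariants will also follow from the proof of the main theorem.

\section{Frames and the stable ribbon graph complex} \label{sec_graphs}

In this section we describe graphs and Chevalley-Eilenberg chains as two ways of decorating the same object, namely a stable ribbon graph whose half-edges have not yet been paired.

\subsection{Frames}

\begin{defi}
A \emph{frame} is a finite set of \emph{half-edges} partitioned into nonempty \emph{vertices}. Each vertex $v$ is partitioned into nonempty cyclically ordered \emph{cycles}, and carries a \emph{genus defect} $g(v)\geq 0$ and a \emph{boundary defect} $n(v)\geq 0$, both integers. A vertex is \emph{plain} if it has one cycle and both defects vanish. Plain vertices are required to have at least two half-edges. The frame is \emph{stable} if they all have at least three.
\end{defi}

\begin{defi} \label{def_contract}
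Any pair $\{h,h'\}$ of distinct half-edges of a frame is \emph{contracted} as follows.
\begin{enumerate}
\item
If they lie in cycles $(hA)$ and $(h'B)$ of different vertices, merge the vertices, add their defects, and replace the two cycles by $(AB)$.
\item
If they lie in different cycles $(hA)$ and $(h'B)$ of one vertex, replace these cycles by $(AB)$ and add one to the genus defect.
\item
If they lie in one cycle $(hAh'B)$, replace it by the two cycles $(A)$ and $(B)$.
\end{enumerate}
Each empty cycle so produced is discarded and adds one to the boundary defect. If the new vertex has no half-edges, the result of the contraction is declared to be zero.
\end{defi}

The new vertex can be plain only if it is merged from two plain vertices. If these have $l$ and $l'$ half-edges, it has $l+l'-2$. Hence contraction takes frames to frames and preserves stability. It also preserves the property of having a vertex which is not plain, and that of having a positive boundary defect somewhere.

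\subsection{Graphs}

\begin{defi}
A \emph{graph} is a frame with a partition of its half-edges into pairs, called \emph{edges}, and a total ordering of the edges. The space $\LG$ is spanned by the isomorphism classes of graphs with stable frame, subject to the rule that reordering the edges multiplies a graph by the sign of the permutation. It is graded by the number of edges.

To form $\Gamma/e$, use this rule to bring the edge $e$ to the first place, contract it, and keep the order of the other edges. The differential is $\partial\Gamma:=\sum_e\Gamma/e$. The product is disjoint union, with the orderings concatenated. The coproduct is
\[ \Psi(\Gamma):=\sum_U\pm\,\Gamma_U\otimes\Gamma_{U^c}, \]
where $U$ runs over the sets of vertices which no edge joins to their complement $U^c$, and the sign is that of moving the edges of $\Gamma_U$ in front of those of $\Gamma_{U^c}$.
\end{defi}

Thus $\LG$ is the symmetric algebra on the span of the connected graphs, and these are primitive. Let $\KG$ be its quotient by the graphs with a positive boundary defect. Let $\RG$, the ribbon graph complex, be its quotient by the graphs with a vertex which is not plain. By the observations following Definition \ref{def_contract}, both inherit the differential as well as the Hopf structure.

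\subsection{Monomials}

\begin{defi}
A \emph{monomial} is a frame with a letter placed at each half-edge and a total ordering of the occurrences of odd letters. Reordering these multiplies the monomial by the sign of the permutation. A \emph{dual pair} in a monomial $m$ is a pair $e$ of half-edges which carry dual letters. Exactly one of the two letters is odd. To form $m/e$, bring that letter to the first place, contract $e$, and keep the order of the other odd letters.
\end{defi}

A product $y_1\cdots y_s\in S(\Lam)$ of elements of the form \eqref{eqn_vertex} determines a monomial. The $y_i$ are its vertices, their words are its cycles, the exponents of $\gamma$ and $\nu$ are the defects, and the odd letters are ordered from left to right. The defining relations between such products rotate a word, permute the words of a vertex, or permute the vertices, always with the sign of the induced permutation of odd letters. So $S(\Lam)$ is the span of the isomorphism classes of monomials modulo reordering, and $S(\Lam/\pe)$ is identified with the span $\A$ of the monomials with stable frame.

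\begin{lemma} \label{lem_dictionary}
For a monomial $m$ and a two-letter word $q$,
\begin{equation} \label{eqn_dictionary}
\delta m=\sum_e m/e \qquad\text{and}\qquad \{q,m\}=\sum_e\,(q\cdot m)/e.
\end{equation}
The first sum is over all dual pairs of $m$. The second is over the dual pairs of $q\cdot m$ which have exactly one half-edge at the vertex $q$.
\end{lemma}

\begin{proof}
Substitute \eqref{eqn_words} and \eqref{eqn_dgla} into \eqref{eqn_ce}. Each dual pair contributes one term to $\delta m$. It does so through $\{y_i,y_j\}$ if it joins two vertices, through $\gamma\{u_i,u_j\}$ if it joins two cycles of one vertex, and through $\Delta(u_i)$ if it lies in one cycle. These are the three cases of Definition \ref{def_contract}; an empty cycle is a factor $\nu$, and a vertex without half-edges lies in $\Q[\gamma,\nu]$ and so vanishes. Since Koszul signs compose, the sign of the term is that of bringing the pair to the front and putting the other letters into their new positions. The term is therefore $m/e$. Finally, $\{q,m\}$ consists of those terms of $\delta(q\cdot m)$ in which $q$ is bracketed with another vertex.
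\end{proof}

Contracting a pair in the second sum simply puts the other letter of $q$ in the place of a letter of $m$. In particular, the action of $\pe$ does not change the frame.

\begin{rem} \label{rem_square}
For completeness, here is why $\partial^2=0$ and $\delta^2=0$; the second identity, on $S(\Lam)$, is equivalent to the axioms of a differential graded Lie algebra. Draw the cycles at a vertex $v$ as oriented circles, together with $n(v)$ empty circles. All three contraction rules then say: cut the circles at $h$ and $h'$ and rejoin the ends crosswise. For disjoint pairs these operations commute, as do the mergers of vertices. The genus defects are also independent of the order, because the number $2-2g(v)-\#\{\text{circles at }v\}$ of the new vertex is always one less than its sum over the one or two vertices replaced. The two orders of contraction give opposite signs, so the terms cancel in pairs.
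\end{rem}

\section{The main theorem} \label{sec_main}

In this section we prove Hamilton's theorem, beginning with the relation that replaces invariant theory. We write $\equiv$ for congruence in $\A$ modulo $\{\pe,\A\}$, that is, for equality in $C_\bullet(\Lam;\pe)$.

\begin{lemma} \label{lem_split}
Let $m\in\A$ be a monomial, $h$ one of its half-edges, and $f$ an index which does not occur in $m$. For each dual pair $\{h,h'\}$, let $m_{h,h'}$ be obtained by replacing the letter at $h$ by $x_f$ and the letter at $h'$ by $\xi_f$, where $\xi_f$ takes the place in the ordering of the odd letter removed. Then
\[ m\equiv\sum_{h'}m_{h,h'}. \]
\end{lemma}

\begin{proof}
Let $a$ be the letter at $h$. By reordering both sides, we may assume that it comes first if it is odd. Put $q:=(\xi_f\,a)$, and let $m'$ be $m$ with $x_f$ in place of $a$ at $h$. The odd letters of $q\cdot m'$ are $\xi_f$ followed by those of $m$, in order.

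We compute $\{q,m'\}$ by \eqref{eqn_dictionary}. The letter $\xi_f$ of $q$ pairs only with $h$, and contracting this pair gives $m$. The letter $a$ of $q$ pairs with each $h'$. To contract such a pair, transpose its odd letter with $\xi_f$ in the ordering; the contraction then puts $\xi_f$ at $h'$ and gives $-m_{h,h'}$. Hence $\{q,m'\}=m-\sum_{h'}m_{h,h'}$.
\end{proof}

For example, $(\xi_3x_1)$ acts as $x_1\partial_{x_3}-\xi_3\partial_{\xi_1}$. Applying it to $(x_3x_1x_2)\cdot(\xi_1\xi_1\xi_2)$ gives
\[ (x_1x_1x_2)\cdot(\xi_1\xi_1\xi_2)\equiv(x_3x_1x_2)\cdot(\xi_3\xi_1\xi_2)+(x_3x_1x_2)\cdot(\xi_1\xi_3\xi_2), \]
and the terms on the right describe the two ribbon structures on the theta graph.

\begin{defi}
A \emph{matching} of a monomial $m$ is a partition $c$ of its half-edges into dual pairs. Let $\Gamma(m,c)$ be the graph with the frame of $m$ whose edges are these pairs, ordered as their odd letters are. Define $I:\A\to\LG$ by
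\[ I(m):=\sum_{c}\Gamma(m,c), \]
the sum being over all matchings of $m$.
\end{defi}

This is the map of \cite{ham}. It is written there as a sum $\sum_c\omega_c(m)\Gamma_c$ over all pairings of the half-edges, where the edges of $\Gamma_c$ are ordered by their left endpoints, and $\omega_c(m)$ is the product of the numbers $\langle a,b\rangle$ over the edges, times the Koszul sign of arranging the letters edge by edge. This coefficient vanishes unless $c$ is a matching, in which case it is the sign relating that ordering of the edges to ours.

\begin{theorem}[Hamilton] \label{thm_main}
The map $I$ induces isomorphisms of differential graded Hopf algebras which form the columns of a commutative diagram
\[ \xymatrix{ \LG \ar[r] & \KG \ar[r] & \RG \\ C_\bullet(\Lam;\pe) \ar[r] \ar[u]^{I}_{\cong} & C_\bullet(\Lambda_\gamma;\pe) \ar[r] \ar[u]^{I}_{\cong} & C_\bullet(\mathfrak{g};\pe) \ar[u]^{I}_{\cong} } \]
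whose rows are the natural projections.
\end{theorem}

The passage to moduli spaces is the same as in \cite{ham}. Let $\Delta_{n-1}$ be the simplex of perimeters. Let $L_{g,n}$ be Looijenga's quotient of $\Mbar\times\Delta_{n-1}$, and let $\mathcal{K}\Mbar$ be Kontsevich's quotient of $\Mbar$. Write $K_{g,n}$ and $M_{g,n}$ for the one-point compactifications of $\mathcal{K}\Mbar\times\Delta^\circ_{n-1}$ and $\M\times\Delta^\circ_{n-1}$. By the cell decompositions of \cite{harer}, \cite{penner}, \cite{kontairy} and \cite{looi}, the connected graphs in $\LG$, $\KG$ and $\RG$ span the rational orbi-cellular chain complexes of the spaces $L_{g,n}/S_n$, $K_{g,n}/S_n$ and $M_{g,n}/S_n$ respectively, reduced in the last two cases. A graph with $k$ edges labels a cell of dimension $k-1$. Taking primitive elements in homology, indicated by the prefix $P$, we obtain the following.

\begin{cor} \label{cor_moduli}
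For $k\geq 1$ there is a commutative diagram
\[ \xymatrix{ \bigoplus H_{k-1}(L_{g,n}/S_n) \ar[r] & \bigoplus\widetilde{H}_{k-1}(K_{g,n}/S_n) \ar[r] & \bigoplus\widetilde{H}_{k-1}(M_{g,n}/S_n) \\ PH_k(\Lam;\pe) \ar[r] \ar[u]_{\cong} & PH_k(\Lambda_\gamma;\pe) \ar[r] \ar[u]_{\cong} & PH_k(\mathfrak{g};\pe) \ar[u]_{\cong} } \]
in which the sums are over $g\geq 0$ and $n\geq 1$ with $2g+n>2$, and the upper maps collapse the boundary cells to the point at infinity.
\end{cor}

\begin{rem}
The sign of $\Delta$ in \eqref{eqn_words} is the one given by its definition in \cite{ham} as half the divergence of a Hamiltonian vector field; for instance $\Delta(x_1\xi_1)=\nu^2$. The exponent in the explicit formula printed there has an extra summand $|a_i|+|a_j|=1$, which yields $-\Delta$. Nothing depends on the choice. With $-\Delta$, one gives contractions of type (3) the opposite orientation, for graphs and monomials alike, and the proof is unchanged. The two resulting differentials on $\LG$ are conjugate under the Hopf algebra automorphism which multiplies a graph by $(-1)^{\#\text{edges}+\#\text{vertices}+\sum g(v)}$, since only contractions of type (3) change this sign.
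\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The matchings of $m/e$ correspond to the matchings of $m$ which contain $e$. Graphs and monomials are contracted by the same rule, signs included, so
\begin{equation} \label{eqn_key}
I(m/e)=\sum_{c\ni e}\Gamma(m,c)/e.
\end{equation}
This holds whenever $m/e$ lies in $\A$, even if the frame of $m$ is not stable.

\smallskip
\emph{The map $I$ descends to coinvariants.} By \eqref{eqn_dictionary} and \eqref{eqn_key},
\[ I\{q,m\}=\sum_c\sum_e\Gamma(q\cdot m,c)/e, \]
where $e$ runs over the edges of $c$ with exactly one end at the bivalent vertex $q$. For a given $c$, either there are no such edges or there are two, $e$ and $e'$. Contracting either of them replaces the path through $q$ by a single edge. Starting from the ordering $(e,e',\ldots)$, the two contractions give the orderings $(e',\ldots)$ and $-(e,\ldots)$ of the same graph, so they cancel.

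\smallskip
\emph{The induced map is bijective.} Call a half-edge of a monomial \emph{good} if its letter and the dual letter each occur exactly once, and call the monomial \emph{simple} if all its half-edges are good. A simple monomial has a unique matching, so $I$ takes it to a single graph. Every graph arises in this way: write $x_i$ and $\xi_i$ at the ends of its $i$th edge.

Two simple monomials with the same graph, including the ordering of the edges, are congruent. Indeed, choose for each edge $e$ an end $h_e$ and an index $f_e$, the indices being distinct and absent from both monomials. Apply Lemma \ref{lem_split} with $(h_e,f_e)$ for each $e$ in turn. The sum has one term each time, and both monomials are carried to the same monomial. As reordering produces the same signs for graphs as for monomials, we obtain a well-defined linear map
\[ J:\LG\to C_\bullet(\Lam;\pe) \]
which takes a graph to the class of any simple monomial representing it. It satisfies $IJ=\mathrm{id}$.

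If a monomial $m$ is not simple, apply Lemma \ref{lem_split} at a half-edge $h$ which is not good. In every term $m_{h,h'}$ of the (possibly empty) sum, $h$ has become good and all the good half-edges of $m$ remain good. By induction, $m$ is congruent to a sum of simple monomials. Hence $J$ is surjective, and $I$ and $J$ are mutually inverse.

\smallskip
\emph{The map $I$ preserves the operations.} By \eqref{eqn_dictionary} and \eqref{eqn_key},
\[ I(\delta m)=\sum_e\sum_{c\ni e}\Gamma(m,c)/e=\sum_c\sum_{e\in c}\Gamma(m,c)/e=\partial I(m). \]
If $m$ and $m'$ have no index in common, a matching of $m\cdot m'$ is a matching of $m$ together with one of $m'$, so $I(m\cdot m')=I(m)I(m')$.

The coproduct of $m$ is $\Psi(m)=\sum_U\pm\,m_U\otimes m_{U^c}$, where $U$ runs over all sets of vertices and the sign is that of moving the odd letters of $m_U$ to the front. A matching of $m_U$ together with one of $m_{U^c}$ is a matching $c$ of $m$ with no edge between $U$ and $U^c$. The sign is then that of moving the edges of $\Gamma(m,c)_U$ to the front. Interchanging the sums over $U$ and $c$ gives $(I\otimes I)\Psi(m)=\Psi I(m)$.

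Since the kernel of $I:\A\to\LG$ is exactly $\{\pe,\A\}$, these identities also show that the three operations are well defined on coinvariants. The map $I$ preserves degrees and takes the empty monomial to the empty graph, so it preserves the unit and the counit. It is therefore an isomorphism of differential graded bialgebras, and hence of Hopf algebras.

\smallskip
\emph{The other two columns.} Both $\A$ and $\LG$ are direct sums over the isomorphism classes of stable frames, and neither $I$ nor the action of $\pe$ changes the frame. So the left-hand column is an isomorphism frame by frame. In both rows of the diagram, the middle term is the quotient of the left-hand term by the summands whose frame has a positive boundary defect, and the right-hand term is its quotient by those whose frame has a vertex which is not plain. All the operations on these quotients are the induced ones. Thus $I$ induces isomorphisms of differential graded Hopf algebras on them, and the diagram commutes.
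\end{proof}

\begin{thebibliography}{99}

\bibitem{al} S. Aubert, C. S. Lam, \emph{Invariant integration over the unitary group.} J. Math. Phys. 44 (2003); arXiv:math-ph/0307012.

\bibitem{baran} S. Barannikov, \emph{Modular operads and Batalin-Vilkovisky geometry.} Int. Math. Res. Not. (2007), rnm075; arXiv:1710.08442.

\bibitem{braun} D. Braun, \emph{Invariant integration over the orthogonal group.} J. Phys. A 39 (2006); arXiv:math-ph/0607064.

\bibitem{cl} J. Chuang, A. Lazarev, \emph{Dual Feynman transform for modular operads.} Commun. Number Theory Phys. 1 (2007); arXiv:0704.2561.

\bibitem{cv} J. Conant, K. Vogtmann, \emph{On a theorem of Kontsevich.} Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem{dlz} P. Deligne, G. I. Lehrer, R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group.} Adv. Math. 327 (2018); arXiv:1508.04202.

\bibitem{ham} A. Hamilton, \emph{Noncommutative geometry and compactifications of the moduli space of curves.} J. Noncommut. Geom. 4 (2010), 157--188; arXiv:0710.4603.

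\bibitem{hl} A. Hamilton, A. Lazarev, \emph{Characteristic classes of $A_\infty$-algebras.} J. Homotopy Relat. Struct. 3 (2008); arXiv:math/0608395.

\bibitem{harer} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface.} Invent. Math. 84 (1986), 157--176.

\bibitem{kontairy} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function.} Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{kontsymp} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry.} The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993), 173--187.

\bibitem{looi} E. Looijenga, \emph{Cellular decompositions of compactified moduli spaces of pointed curves.} The moduli space of curves, Progr. Math. 129, Birkh\"auser (1995), 369--400.

\bibitem{penner} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces.} Comm. Math. Phys. 113 (1987), 299--339.

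\bibitem{powell} G. Powell, \emph{Cyclic operads, Koszul complexes, and hairy graph complexes.} arXiv:2512.20256.

\bibitem{sched} T. Schedler, \emph{A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver.} Int. Math. Res. Not. (2005), 725--760.

\bibitem{sergeev} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras. I, II.} Michigan Math. J. 49 (2001), 113--146, 147--168.

\end{thebibliography}

\end{document}
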